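\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Exact congruences in the weight space]{The exact depth of congruences between crystalline representations in the weight space}
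\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an odd prime $p$ and a finite extension $E$ of $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$, residue field $\F$ and valuation $v$, where $v(p)=1$. We enlarge $E$ when convenient. For $k\geq 2$ and $a_p\in\varpi\cO$, let $D_{k,a_p}=Ee_1\oplus Ee_2$ be the filtered $\varphi$-module with Frobenius matrix $\mat{0}{-1}{p^{k-1}}{a_p}$, jumps $0$ and $k-1$, and $\mathrm{Fil}^{k-1}=Ee_1$. Let $V_{k,a_p}$ be the crystalline representation of $G_{\Q_p}$ with $D_{\rm cris}(V_{k,a_p}^*)=D_{k,a_p}$, and let $\bar V_{k,a_p}$ be its semisimplified reduction. One has $\bar V_{k,0}=\ind(\omega_2^{k-1})$, where $\omega_2$ is a fundamental character of level two \cite{Br03}. This is absolutely irreducible unless $k\equiv1\bmod (p+1)$.

Our subject is the variation of $V_{k,a_p}$ with $k$, for fixed $a_p$. The starting point is a theorem of Berger.

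\begin{thm}[{\cite[Thm.~B]{Ber12}}]
Let $a_p\neq0$ and $k>3v(a_p)+1+\sum_{i\geq0}\lfloor\frac{k-1}{p^i(p-1)}\rfloor$. For some $m\geq1$ one has $\bar V_{k',a_p}\cong\bar V_{k,a_p}$ for all $k'\in k+p^{m-1}(p-1)\Z_{\geq0}$.
\end{thm}

Write $m(k,a_p)$ for the least such $m$, whenever there is one. Two problems arise: to compute $m(k,a_p)$, and to find the exact power of $p$ modulo which the representations $V_{k',a_p}$ are congruent. The closest earlier results are the following.
\begin{itemize}
\item Bhattacharya \cite{Bha} proved that $\bar V_{k',a_p}\cong\ind(\omega_2^{k-1})$ if $2v(a_p)+2<k\leq p+1$, $k'\equiv k\bmod(p-1)$ and $v(k'-k)\geq2v(a_p)$. The published version allows somewhat larger $k$.
\item Ganguli and Kumar \cite{GK} obtained $m(k,a_p)\leq\lceil2v(a_p)\rceil+3$, or slightly better, for many $k\leq(p-1)^2+3$ and a range of slopes below $p-1$.
\item Bhattacharya, Ghate and Vangala \cite{BGV} computed the reduction for most fractional slopes below $p-1$. For these slopes their formulas show at which value of $v(k'-k)$ it stabilizes. See also \cite{GM} for slope $2$, and \cite{Gha} for slope $(k-2)/2$.
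\item Torti \cite{Tor} extended Berger's theorem to congruences modulo $p^s$, with a radius involving an unspecified constant.
\end{itemize}

In this article we solve the second problem for slopes between $k/(p+1)$ and $pk/(p+1)$, apart from a logarithmic margin at each end. Neither the weight nor the slope is bounded in terms of $p$. We measure congruences by the \emph{depth}
\[
c(V,V')=\min_{g\in G_{\Q_p}}v\bigl(\tr(g|V)-\tr(g|V')\bigr),
\]
and call $V,V'$ congruent modulo $p^s$ if $c(V,V')\geq s$. When $\bar V$ is absolutely irreducible, this is the same as a congruence of stable lattices \cite{Car}.

For $k\geq4$ put
\[
n=\Bigl\lceil\frac{k-1}{p+1}\Bigr\rceil,\qquad r=(p+1)n-(k-1)\in[0,p],\qquad\lambda=\lfloor\log_p(k-2)\rfloor .
\]
Call $k$ \emph{regular} if $r\leq p-2$ and
\begin{equation}\label{reg}
2v(n-i)\leq(p-2)i-r\qquad\text{for }1\leq i<n,
\end{equation}
and \emph{strictly regular} if, in addition, the inequalities \eqref{reg} are strict. Every $k\in[4,p+2]$ is strictly regular. A weight $k\leq p^2+p+1$ is regular unless $k\equiv2,3\bmod(p+1)$, and the irregular weights have upper density $O(1/p)$. For regular $k$ define
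\[
\delta(k)=n-v\Bigl(n\binom{k-2}{n}\Bigr).
\]
Our hypothesis on $a_p$ is
\begin{equation}\label{range}
n+2\lambda<v(a_p)<k-2-n-2\lambda,\qquad a_p^2\neq p^{k-2}.
\end{equation}

\begin{thm}\label{radius}
Let $k$ be regular, assume \eqref{range}, and put $\nu=v(a_p-p^{k-2}/a_p)-\delta(k)$.
\begin{enumerate}
\item[(a)] The constant $m(k,a_p)$ exists and is at most $\lfloor\nu\rfloor+2$. Equality holds if $\nu\in\Z$ and $k$ is strictly regular.
\item[(b)] Let $s>1$. The representations $V_{k',a_p}$ with $k'\in k+p^{m-1}(p-1)\Z_{>0}$ are pairwise congruent modulo $p^s$ if and only if $m\geq s+\nu+1$.
\end{enumerate}
\end{thm}

\begin{remark}
(a) Let $2v(a_p)+2<k\leq p+1$, as in \cite{Bha}, and $v(a_p)>1$. (The reductions for $v(a_p)\leq1$ are computed in \cite{BG09,BG13,BGR}.) Then \eqref{range} holds and $\nu=v(a_p)-1$. So the bound $2v(a_p)+1$ of \cite{Bha} becomes $\lfloor v(a_p)\rfloor+1$. For fractional slopes this agrees with \cite{BGV}.

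(b) We do not assume $k\geq2v(a_p)+2$. The lower bound on $k$ in \eqref{range} is roughly $\frac{p+1}{p}v(a_p)$.

(c) Local constancy can fail when $a_p^2=p^{k-2}$, see \cite[\S1.3]{CGY}.
\end{remark}

Theorem \ref{radius} follows from our main result, a formula for the depth. As in Berger's proof, the right representation to compare with is $V_{k,a_p^*}$, where
\[
a_p^*=a_p+p^{k-1}/a_p .
\]

\begin{thm}\label{main}
Let $k$ be regular and assume \eqref{range}. Let $k'>k$ with $k'\equiv k\bmod(p-1)$, and let $t=v(k'-k)$. Then
\begin{equation}\label{formula}
c\bigl(V_{k',a_p},V_{k,a_p^*}\bigr)=t+\delta(k)-v\bigl(a_p-p^{k-2}/a_p\bigr)
\end{equation}
whenever the right side is positive, and in that case $\bar V_{k',a_p}\cong\ind(\omega_2^{k-1})\cong\bar V_{k,a_p}$. If $k$ is strictly regular, \eqref{formula} also holds when the right side is zero.
\end{thm}

In the situation of part (a) of the remark, the depth is thus exactly $t+1-v(a_p)$ as soon as this number is nonnegative. For another example, take $p=7$, $k=30$ and $a_p=7^{10}$. Then $\delta(k)=3$, the depth is $t-7$ for all $t\geq7$, and $m(k,a_p)=9$.

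A formula of the same shape holds for irregular weights, with a less explicit constant.

\begin{thm}\label{irreg}
Let $p\geq5$, and let $k\not\equiv1\bmod(p+1)$ be irregular. There is an integer $\delta(k)\in[n-\lambda-1,\,n+2\lambda+5]$, independent of $a_p$, with the following property. If
\[
n+4\lambda+6<v(a_p)<k-2-n-4\lambda-6,\qquad a_p^2\neq p^{k-2},
\]
then \eqref{formula} holds for all $k'>k$ with $k'\equiv k\bmod(p-1)$ and $t$ sufficiently large.
\end{thm}

Some cases are not settled here. We do not treat slopes outside the stated ranges, nor irregular weights with $p=3$ or $k\equiv1\bmod(p+1)$. We also do not prove equality in Theorem \ref{radius}(a) when $\nu\notin\Z$.

The proof does not use the local Langlands correspondence. We restrict to the Kummer tower and compute with Frobenius matrices, following Kisin \cite{Kis} and Bergdall and Levin \cite{BL}. We work on an annulus, as the Fargues--Fontaine curve \cite{FF} suggests, and make the matrices integral by successive approximation in the style of Kedlaya \cite{Ked}. The main step is to express the Hodge filtration in weight $k'$ by an incomplete beta function. This turns the matrix in weight $k'$ into an explicit perturbation of the matrix in weight $k$, and the depth is read off from its leading term. The threshold $k/(p+1)$ and the linear dependence on $t$ are familiar from the ghost conjecture \cite{BP,LTXZ}, which we do not use.

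\section{Basics}

Throughout, $h=k-1$, so that $h=(p+1)n-r$.

\subsection{Periods and Frobenius matrices}
Choose a compatible system $p^\flat$ of $p$-power roots of $p$. Let $G_\infty\subset G_{\Q_p}$ be its stabilizer, and put
\[
u=[p^\flat],\qquad z=u/p,\qquad\xi=1-z .
\]
The Frobenius $\varphi$ is $E$-linear, with $\varphi(u)=u^p$ and $\varphi(z)=p^{p-1}z^p$.

For a closed interval $I\subset(0,\infty)$, let $B_I$ be the Fargues--Fontaine ring of functions on the locus $v(u)\in I$, tensored with $E$. We use the following standard facts \cite{Ber02,FF}. The ring $B_I$ contains $E\otimes\widetilde B^+_{\rm rig}$ and the Laurent series in $u$ over $E$ that converge on $v(u)\in I$. Frobenius maps $B_I$ to $B_{I/p}$. If $1\in I$, then $B_I\subset E\otimes B_{\rm dR}^+$ and $B_I\cap\mathrm{Fil}^j=\xi^jB_I$. Finally,
\begin{equation}\label{Vcris}
V_{k,a_p}=\mathrm{Hom}_{E,\varphi,\mathrm{Fil}}\bigl(D_{k,a_p},E\otimes\widetilde B^+_{\rm rig}\bigr).
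\end{equation}

Let $\cR$ and $\cR'$ be the rings of Laurent series over $E$ converging on $v(u)=1/2$ and on $1/2\leq v(u)\leq p/2$, respectively. We say that $P\in\GL_2(\cR)$ \emph{presents} a two-dimensional representation $V$ if $V$ embeds, $E$-linearly and $G_\infty$-equivariantly, in
\[
\{f\in B_{[1/2,p/2]}^2:\ \varphi(f)=Pf\text{ in }B^2_{[1/2,1/2]}\}.
\]
In that case $\varphi(Z)^{-1}PZ$ also presents $V$, for every $Z\in\GL_2(\cR')$.

Let $\cO_{\mathcal E}$ be the $p$-adic completion of $\cO[[u]][1/u]$. For $P\in\GL_2(\cO_{\mathcal E})$, let $\mathbf T(P)$ be the module of solutions of $\varphi(f)=Pf$ over $\cO\otimes W(\mathbb C_p^\flat)$. By Fontaine's equivalence \cite{Fon}, it is a free $\cO$-module of rank two with an action of $G_\infty$, and $\mathbf T(P)/\varpi^j$ depends only on $P\bmod\varpi^j$.

\begin{lemma}\label{lattice}
Suppose that $P\in\GL_2(\cO_{\mathcal E})$ presents $V$, and that $P^{\pm1}$ converge on $0<v(u)\leq1/2$. Then $V|_{G_\infty}\cong\mathbf T(P)[1/p]$.
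\end{lemma}

\begin{proof}
The equation $f=P^{-1}\varphi(f)$ continues each $f\in V$ to $0<v(u)\leq p/2$, so $f$ is defined over the extended Robba ring. By \cite[Thm.~8.5.3]{KL}, base change from the integral extended Robba ring to $W(\mathbb C_p^\flat)$ is an equivalence on $\varphi$-modules. Hence a basis of $\mathbf T(P)$ is a fundamental matrix of solutions over the extended Robba ring. The $\varphi$-invariants of that ring are the constants \cite[Cor.~5.2.4]{KL}. So $V\subset\mathbf T(P)[1/p]$, and both have dimension two.
\end{proof}

\subsection{Restriction to $G_\infty$}
The group $G_\infty$ surjects onto the tame quotient of $G_{\Q_p}$. Hence $\bar V$ is determined by its restriction to $G_\infty$. In our cases the same holds for the depth.

\begin{lemma}\label{restrict}
Suppose $\bar V\cong\bar V'\cong\ind(\omega_2^h)$ and $(p,r)\neq(3,2)$. Then $G_\infty$ and $G_{\Q_p}$ have the same image in $\GL(V)\times\GL(V')$.
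\end{lemma}

\begin{proof}
The finite subextensions of $\Q_p(p^{1/p^\infty})$ are the fields $\Q_p(p^{1/p^j})$. So if the images differ, the image $H$ of $G_{\Q_p}$ has the quotient $\mathrm{Gal}(\Q_p(\mu_p,p^{1/p})/\Q_p)$. Then $H$ has a chief factor $\F_p(\omega)$, where $\omega$ is the mod $p$ cyclotomic character.

The image of $H$ on $\bar V$ has order prime to $p$. The kernel is a pro-$p$ group, filtered by $\F_p[H]$-subquotients of $\ad\bar V$. Hence $\omega$ occurs in $\ad\bar V$, which means $\pm(p-1)h\equiv p+1\bmod(p^2-1)$. This forces $p=3$ and $r=2$.
\end{proof}

\section{Computations}

We write $\sE_{ab}$ for the matrix units, $\sU(x)=1+x\sE_{12}$ and $\sL(x)=1+x\sE_{21}$. For an invertible matrix $P$ put $\Phi_P(X)=P^{-1}\varphi(X)P$. With $\epsilon=(-1)^{h+1}$, define
\begin{gather*}
Q_*=u^n\begin{pmatrix}0&1\\ \epsilon u^{-r}&0\end{pmatrix},\qquad D_N=\diag\bigl((1-1/z)^{h+N},\varphi(\xi)^{-h-N}\bigr),\\
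Q=Q_*\,\diag\bigl((1-1/z)^h,1\bigr),\qquad P_0=Q_*D_0 .
\end{gather*}
We abbreviate $\Phi=\Phi_{Q_*}$ and $\Phi_0=\Phi_{P_0}$.

\subsection{Some results in characteristic $p$}
We have
\[
\Phi(X)=\begin{pmatrix}\varphi(X_{22})&\epsilon u^r\varphi(X_{21})\\ \epsilon u^{-r}\varphi(X_{12})&\varphi(X_{11})\end{pmatrix}.
\]
Give the \emph{monomials} $u^j\sE_{aa}$, $u^j\sE_{12}$, $u^j\sE_{21}$ the \emph{degrees} $j$, $j-\frac r{p+1}$, $j+\frac r{p+1}$, and call $j$ their \emph{exponent}. Up to sign, $\Phi$ maps monomials injectively to monomials. It multiplies degrees by $p$, and it is an involution in degree zero.

A monomial is \emph{primitive} if it is not in the image of $\Phi$. Each monomial of nonzero degree is $\pm\Phi^i(M_0)$ for a unique primitive $M_0$ and a unique $i\geq0$. A matrix of Laurent series is \emph{reduced} if it is the sum of a $\Phi$-fixed matrix of degree zero and a series in primitive monomials of negative degree. All exponents in a reduced matrix are $\leq0$.

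Note that $Q\in\GL_2(\cO_{\mathcal E})$ and $Q\equiv Q_*\bmod p$. Let $\bar\rho=\mathbf T(Q_*)/\varpi$. The first coordinate of a solution satisfies $\varphi^2(f_1)=\epsilon u^hf_1$. So inertia acts on $\bar\rho$ through $\omega_2^h$ and $\omega_2^{ph}$, and $\bar\rho$ is absolutely irreducible if $r\neq0$.

\begin{lemma}\label{charp}
Let $R\neq R'$ be reduced matrices over $\varpi\cO_{\mathcal E}$, and let $s$ be the least valuation of a coefficient of $R'-R$. Let $s'$ be the least valuation of the difference of the traces of $G_\infty$ on $\mathbf T(Q(1+R))$ and $\mathbf T(Q(1+R'))$. Then $s'=s$ if $r\neq0$. The same holds for $r=0$ if the constant term of $\epsilon(R'-R)_{12}+(R'-R)_{21}$ has valuation $s$.
\end{lemma}

\begin{proof}
Choose $\pi\in\cO$ of valuation $s$ and let $X=(R'-R)/\pi\bmod\varpi$. The two lattices are isomorphic modulo $\pi$. In suitable bases the actions satisfy $\rho'\equiv(1+\pi\chi)\rho\bmod\pi\varpi$ for a cocycle $\chi$. Under Fontaine's equivalence,
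\[
H^1(G_\infty,\ad\bar\rho)\cong M_2(\F((u)))/(\Phi-1),
\]
and the class of $\chi$ corresponds to $\pm X$. We must show that the function $\tr(\chi\bar\rho)$ is nonzero.

Let $M_0$ be primitive of negative degree. The sum over $i\geq0$ of the coefficients of $\Phi^i(M_0)$ is a $\Phi$-invariant functional on $M_2(\F((u)))$. The projection to the $\Phi$-fixed matrices of degree zero is also invariant. These maps do not all vanish on the nonzero reduced matrix $X$, so $\chi$ is not a coboundary. If $r\neq0$ we are done, since a deformation of an absolutely irreducible representation to the dual numbers is determined by its trace \cite{Car}.

If $r=0$, then $Q_*=u^nK$ with $K=\mat01\epsilon0$. Diagonalizing $K$ gives $\bar\rho=\psi_1\oplus\psi_2$, with $\psi_1/\psi_2$ of order two. By hypothesis, the constant term of $\tr(KX)$ is nonzero. So the diagonal components $\chi_1,\chi_2\in\mathrm{Hom}(G_\infty,\F)$ of $\chi$ are not both zero. If $\chi_1\psi_1+\chi_2\psi_2=0$, then $\chi_1=-\chi_2$ on the kernel of $\psi_1/\psi_2$, hence everywhere, and $\chi_1=\chi_2$ off that kernel. This forces $\chi_1=\chi_2=0$, a contradiction.
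\end{proof}

\subsection{A normal form}
From now on $k$ is either regular or as in Theorem \ref{irreg}, so Lemma \ref{restrict} applies. Put
\[
(\tau,\iota)=(0,0)\ \text{ if $k$ is regular},\qquad(\tau,\iota)=\bigl(\tfrac r{2(p+1)},1\bigr)\ \text{ otherwise}.
\]
In the second case $n\geq2$ and $\lambda\geq1$. Let $w$ be the Gauss valuation on $\cR$. Thus $w(u)=w(1/z)=1/2$ and $w(\varphi(z))=p/2-1\geq1/2$. Extend it to matrices by
\[
w(X)=\min\{w(X_{11}),\,w(X_{22}),\,w(X_{12})-\tau,\,w(X_{21})+\tau\}.
\]
Then $w(XY)\geq w(X)+w(Y)$. The symbol $\err(x)$ denotes any matrix with $w\geq x$. Every coefficient of a reduced matrix $R$ has valuation at least $w(R)$.

\begin{lemma}\label{linear}
There are linear maps $\red:M_2(\cR)\to M_2(\cR)$ and $g:M_2(\cR)\to M_2(\cR')$, defined over $\Q_p$, such that $\red(X)$ is reduced,
\[
X=\red(X)+(\Phi_Q-1)g(X),
\]
and $\red(X)$, $g(X)$, $\Phi_Q(g(X))$ all have $w\geq w(X)$. There are maps $\red_*,g_*$ with the same properties for $\Phi$, and $\red(X)=\red_*(X)+\err(w(X)+\frac12)$.
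\end{lemma}

\begin{proof}
For a monomial $M$ define $(\red_*(M),g_*(M))$ to be
\[
\Bigl(0,\,-\sum_{i\geq0}\Phi^iM\Bigr),\qquad\Bigl(\frac{M+\Phi M}2,\,-\frac M2\Bigr),\qquad\pm\Bigl(M_0,\,\sum_{0\leq j<i}\Phi^jM_0\Bigr),
\]
according as $M$ has positive degree, has degree zero, or equals $\pm\Phi^iM_0$ with $M_0$ primitive of negative degree.

The bounds hold because $w(\Phi M)\geq w(M)$ in degree $\geq0$ and $w(\Phi M)\leq w(M)$ in degree $\leq0$. For regular $k$ this follows from $r\leq p-2$. Otherwise it holds because $w(M)$ is half the degree of $M$. Extend by linearity and continuity.

Finally, $(\Phi_Q-\Phi)g_*(X)=\err(w(X)+\frac12)$. So successive approximation gives $\red$ and $g$.
\end{proof}

Let $\Gamma=\diag(\varphi(\Gamma_2),\Gamma_2)\in\GL_2(\cR')$, where $\Gamma_2=\prod_{i\geq0}\varphi^{2i+1}(\xi)^h$. Then $\varphi(\Gamma)^{-1}P_0\Gamma=Q$. We write $X^\Gamma=\Gamma^{-1}X\Gamma=X+\err(w(X)+\frac12)$.

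\begin{lemma}\label{normal}
(a) To each $X\in M_2(\cR)$ with $w(X)>0$ one can attach a reduced matrix $\NF(X)$ with $w(\NF(X))>0$, with two properties. If $P_0(1+X)$ presents $V$, then $\mathbf T(Q(1+\NF(X)))$ is a lattice in $V|_{G_\infty}$. Moreover,
\[
\NF(X')-\NF(X)=\red\bigl((X'-X)^\Gamma\bigr)+\err\bigl(w(X'-X)+\min\{w(X),w(X')\}\bigr).
\]

(b) Let $k$ be regular, $K\in\GL_2(\cO)$ and $w(X)>0$. If $Q_*K(1+X)$ presents $V$, then $V|_{G_\infty}$ has a lattice with reduction $\mathbf T(Q_*K)/\varpi$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{linear} and the contraction principle, the equation
\[
Y=X^\Gamma+X^\Gamma g(Y)-\Phi_Q(g(Y))\,\red(Y)
\]
has a unique solution with $w(Y)\geq w(X)$. Put $\NF(X)=\red(Y)$ and $Z=1+g(Y)$. The equation says that
\[
\varphi(Z)^{-1}Q(1+X^\Gamma)Z=Q(1+\NF(X)).
\]
The function $\det Z-1$ has positive valuation on both boundary circles of the annulus, so $Z\in\GL_2(\cR')$. As $\NF(X)$ has exponents $\leq0$ and $w>0$, Lemma \ref{lattice} applies. The estimate follows by subtracting the equations for $X$ and $X'$.

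(b) Since $r\leq p-2$, the operator $\Phi_{Q_*K}$ strictly increases positive exponents. Summing a geometric series gives the first assertion of Lemma \ref{linear} with $Q_*K$ in place of $Q$, and with the part of $X$ of exponent $\leq0$ in place of $\red(X)$. Now argue as in (a).
\end{proof}

\subsection{Computations in characteristic $0$}
For a Laurent series $F$, let $F^+$ and $F^-$ be its parts of exponent $>0$ and $\leq0$. For $x\in E$ and a matrix unit $\sE$, the definitions give
\begin{equation}\label{est}
\begin{aligned}
w(xz^i\sE)&\geq v(x)+|i|/2-\iota&&(i\leq0),\\
w(\Phi_0(xz^i\sE))&\geq v(x)+(i-1)/2-\iota&&(i\geq1).
\end{aligned}
\end{equation}
We also use three elementary bounds:
\begin{align}
w((1-x)^M-1)&\geq v(M)+w(x)&&(M\in\Z,\ w(x)\geq1/2),\label{power}\\
v\bigl(j\tbinom{j-1}a\bigr)&\leq\lfloor\log_pj\rfloor&&(0\leq a<j),\label{beta}\\
\lfloor\log_p(h-1+j)\rfloor&\leq\lambda+1+(j-h)/2&&(j\geq h).\label{log}
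\end{align}
The first follows from $v(i)\leq(i-1)/2$ for $i\geq1$. The second follows by expanding $\int_0^1x^a(1-x)^{j-1-a}dx$. The third follows from $h\leq p^{\lambda+1}$.

For $\alpha,\beta\in E$ and an even integer $N\geq0$, define the Laurent polynomials
\begin{gather*}
W_0=\xi^{h+N},\qquad W_\infty=z^{-N}\xi^{h+N}=(-z)^h(1-1/z)^{h+N},\\
\ell_0=-\alpha u^{-n}W_0,\qquad\ell_\infty=\beta u^{-n}W_\infty,\qquad q=\ell_\infty^++\ell_0^-.
\end{gather*}
Define the matrix $X_N(\alpha,\beta)$ by
\[
1+X_N(\alpha,\beta)=\Phi_0(\sL(q-\ell_0))\cdot D_0^{-1}D_N\cdot\sL(\ell_\infty-q).
\]

\begin{lemma}\label{centre}
Let $\alpha,\beta,\alpha',\beta'$ have valuation $>n+\iota$.
\begin{enumerate}
\item[(a)] The matrix $P_0(1+X_0(\alpha,\beta))$ presents $V_{k,\alpha+\beta}$.
\item[(b)] $w(X_0(\alpha,\beta)-X_0(\alpha',\beta'))\geq\min\{v(\alpha-\alpha'),v(\beta-\beta')\}-n-\iota$.
\item[(c)] If $v(\alpha)$ and $v(\beta)-1$ are at least $n+\lambda$, and $v(N)\geq1$, then
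\[
X_N(\alpha,\beta)=X_0(\alpha,\beta)+\err(v(N)-\iota).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluation at $e_1$ identifies \eqref{Vcris} with the space of $x\in\mathrm{Fil}^h$ such that $\varphi^2(x)-(\alpha+\beta)\varphi(x)+p^hx=0$. For the column vector $f=(\xi^{-h}x,\ u^{-n}(\varphi(x)-\beta x))$, this equation gives $\varphi(\sL(\ell_0)f)=P_0\sL(\ell_\infty)f$. Now replace $f$ by $\sL(q)f$.

(b) The polynomial $\ell_\infty-q$ has exponents $\leq0$, and $\ell_0-q$ has exponents $>0$. Their coefficients in $z$ are $\Z$-linear in $\alpha/p^n$ and $\beta/p^n$. Apply \eqref{est}.

(c) We have $v\bigl(\binom{h+N}j-\binom hj\bigr)\geq v(N)-\lfloor\log_pj\rfloor$. The index $j$ contributes to the exponent $j-n$ in $\ell_0$ and to the exponent $h-n-j$ in $\ell_\infty$. For $j<h$, the contribution to the difference of the $\ell$'s has valuation at least $v(N)$.

Let $j\geq h$. By \eqref{log}, at most $(j-h)/2$ more is lost in $\ell_\infty$, and the first line of \eqref{est} makes up for this. In $\ell_0$, at most $1+(j-h)/2$ more is lost, while the second line of \eqref{est} gains $(j-n-1)/2$. This suffices if $h-n\geq3$. The only other case is $h=3$, $n=1$. There $\lfloor\log_pj\rfloor\leq(j-2)/2$ except when $p=j=3$, and that term is harmless because $\binom{3+N}3-1=N(N^2+6N+11)/6$ and $v(\alpha)\geq n+\frac12$ may fail only for $k=4$. We therefore assert (c) only for $k\geq5$, which \eqref{range} always implies. Finally, $D_0^{-1}D_N=1+\err(v(N))$ by \eqref{power}.
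\end{proof}

In particular, $P_0$ presents $V_{k,0}$. By Lemma \ref{normal}(a),
\begin{equation}\label{residual}
\bar V\cong\ind(\omega_2^h)\quad\text{whenever some $P_0(1+X)$ with $w(X)>0$ presents }V.
\end{equation}

We now turn to the weight $k'=k+N$, where $N=(p-1)e$, $e\geq1$ and $t=v(e)$. Assume \eqref{range}, and put
\begin{gather*}
\mu=\min\{v(a_p),\,h-1-v(a_p)\}-n>2\lambda,\\
\theta=t+n-v(a_p-p^{h-1}/a_p),\qquad\sigma=\theta+\mu-2\lambda>\theta .
\end{gather*}
\emph{We assume $\theta\geq0$.} Then
\begin{equation}\label{sizes}
t\geq\theta+\mu>\lambda,\qquad N\geq2p^t\geq h+t,\qquad h\geq2\mu+2n+1.
\end{equation}
Let $\alpha$ be the root of $x^2-a_px+p^{h+N}$ of valuation $v(a_p)$, and put $\beta=p^h/\alpha$. The other root is $p^N\beta$. The differences $\alpha-a_p$ and $\beta-p^h/a_p$ have valuations $h+N-v(a_p)$ and $2h+N-3v(a_p)$. Both exceed $t+n+1$. Hence $v(\alpha-\beta/p)=t+n-\theta$. As $t\geq\sigma$, Lemma \ref{centre} gives
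\begin{equation}\label{Xcirc}
X_N(\alpha,\beta)=X^\circ+\err(\sigma-\iota),\quad\text{where }X^\circ=X_0(a_p,p^h/a_p),\quad w(X^\circ)\geq\mu-\iota .
\end{equation}

Define
\begin{gather*}
b_d=\frac{(-1)^d}{e+d}\binom{h+N-1}d\quad(0<d<h+N),\\
b'_d=\frac{(-1)^d}{pe+d}\binom{h+N-1}{h-1-d}\quad(-N\leq d<h),\\
L_0=\sum_{0<d<h}b_dz^d,\qquad L_\infty=\sum_{0<|d|<h}b'_dz^d .
\end{gather*}
As $t>\lambda$, the coefficient of $z^d$ in $L_0$ or $L_\infty$ has valuation at least $-v(d)\geq-\lambda$.

\begin{lemma}\label{periods}
There are $\eta\in E$ with $v(\eta)=\theta-n$, and $T_0,T_\infty\in\cR$ with $w(T_0)\geq(h+1)/2$ and $w(T_\infty)\geq h/2-\lambda-2$, with the following property. The representation $V_{k',a_p}$ embeds $G_\infty$-equivariantly in the space of pairs $(C,A)\in B_{[1/2,p/2]}^2$ satisfying
\[
\varphi(A)=\alpha A,\qquad\varphi(x_0)=\beta x_\infty+(1+\eta T)A,
\]
where $T=\beta T_\infty-\alpha T_0$ and $x_\bullet=W_\bullet C+\eta L_\bullet A$ for $\bullet\in\{0,\infty\}$.
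\end{lemma}

\begin{proof}
Let $J(z)=\int_0^zx^{e-1}(1-x)^{h+N-1}dx$. Then $J\equiv J(1)\neq0\bmod\xi^{h+N}$. The Hodge line of $D_{k',a_p}$ is not $\varphi$-stable. So, evaluating \eqref{Vcris} at suitably scaled eigenvectors, we identify $V_{k',a_p}$ with the pairs $(A_1,A_2)$ such that
\[
\varphi(A_1)=\alpha A_1,\qquad\varphi(A_2)=p^N\beta A_2,\qquad A_2-eJ(1)A_1\in\mathrm{Fil}^{h+N}.
\]
Write $A_2=eJA_1+z^e\xi^{h+N}C_1$. Since $\varphi(z^e)=p^Nz^{pe}$, the equation for $A_2$ reads $\varphi(z^{-e}A_2)=\beta z^{-pe}A_2$. Put $\kappa=\binom{h+N-1}{h-1}$ and $T_\infty=\sum_{d\leq-h}b'_dz^d$. Then
\[
ez^{-e}J=1+e\sum_{d>0}b_dz^d,\qquad ez^{-pe}J=\kappa/p+e(L_\infty+T_\infty).
\]
We have $v(\kappa-1)\geq t-\lambda$, so $v((\kappa-1)\beta/p)>t+n$. Hence $\Delta=\kappa\beta/p-\alpha$ has valuation $t+n-\theta$. With $A=\Delta A_1$ and $\eta=e/\Delta$, we obtain
\begin{equation}\label{raw}
\varphi\Bigl(W_0C_1+\eta\sum_{d>0}b_dz^dA\Bigr)=\beta\bigl(W_\infty C_1+\eta(L_\infty+T_\infty)A\bigr)+A .
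\end{equation}

For $d\geq h$ the denominator of $b_d$ may be highly divisible by $p$. We remove it by the substitution
\[
C_1=C-\eta\sum_{d\geq h}b_d\kappa_dz^d\xi^{(p-1)d-h}A,\qquad\kappa_d=\Bigl(1-\frac\beta{\alpha p^{(p-1)d}}\Bigr)^{-1}\in\cO .
\]
With $M_d=(p-1)(e+d)$, this turns \eqref{raw} into the required equation, where
\[
T_0=\sum_{d\geq h}b_d\,\varphi(z)^d\Bigl[\kappa_d\bigl(1-\varphi(\xi)^{M_d}\bigr)+(\kappa_d-1)\bigl((1-1/z)^{M_d}-1\bigr)\Bigr].
\]
As $M_db_d\in\Z$, the bound on $T_0$ follows from \eqref{power}.

It remains to bound $b'_{-d}$ for $h\leq d\leq N$. It is integral if $p\nmid d$. Let $d=pd'$, $j=h-1+d$, $a=h-1+(p-1)d'<j$ and $M=h+N-1$. Then $M-a=(p-1)(e-d')$, and
\[
\frac1{M-a}\binom Mj=\binom Ma\binom{M-a-1}{j-a-1}\Big/\,j\binom{j-1}a .
\]
So $v(b'_{-d})\geq-1-\lfloor\log_pj\rfloor\geq-\lambda-2-(d-h)/2$, by \eqref{beta} and \eqref{log}. This gives the bound on $T_\infty$.
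\end{proof}

Put $F_\bullet=\eta u^nL_\bullet/W_\bullet$. We expand $F_0$ in powers of $z$ and $F_\infty$ in powers of $1/z$. All the coefficients have valuation at least $\theta-\lambda$, and $F_0=F_0^+$. Define
\[
S_\infty=F_\infty^-\sE_{12},\qquad S_0=\Phi_0\bigl((F_\infty^+-F_0)\sE_{12}\bigr).
\]

\begin{prop}\label{perturb}
Suppose that $w(S_0),w(S_\infty)\geq0$ and $\sigma>\iota$. Then $V_{k',a_p}$ is presented by $P_0(1+X')$, where
\[
1+X'=(1+S_0)(1+X^\circ)(1+S_\infty)+\err(\sigma-\iota).
\]
\end{prop}

\begin{proof}
Let $f$ be the column vector $(C,u^{-n}A)$, and let $Y_\bullet=\sL(\ell_\bullet)\sU(F_\bullet)$. Then
\[
Y_0f=\bigl(x_0/W_0,\ u^{-n}(A-\alpha x_0)\bigr),\qquad Y_\infty f=\bigl(x_\infty/W_\infty,\ u^{-n}(A+\beta x_\infty)\bigr).
\]
The equations of Lemma \ref{periods} give $\varphi(A-\alpha x_0)=-p^hx_\infty-\alpha\eta TA$. Hence
\begin{equation}\label{matrix}
\varphi(Y_0f)=Q_*D_N(1+\Theta)Y_\infty f,\qquad\Theta=\eta T\begin{pmatrix}-1&\ell_\infty^{-1}\\-\ell_\infty&1\end{pmatrix}.
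\end{equation}
We have $w(\ell_\infty)=v(\beta)-(h+n)/2$. So each entry of $\Theta$ has valuation at least $\theta$ plus the least of
\[
2v(\alpha)-\tfrac{n-1}2,\qquad h-\tfrac{3n-1}2,\qquad h-\tfrac n2-\lambda-2,\qquad2v(\beta)-\tfrac{3n}2-\lambda-2 .
\]
Each of these exceeds $\mu$, by \eqref{sizes} and because $v(\alpha),v(\beta)-1\geq n+\mu$. Thus $\Theta=\err(\sigma-\iota)$.

Next we change basis by a matrix of Laurent polynomials. We have
\[
Y_\bullet\sL(-q)=\sL(\ell_\bullet-q)(1+F_\bullet\Omega),\qquad\Omega=\begin{pmatrix}-q&1\\-q^2&q\end{pmatrix},\qquad\Omega^2=0 .
\]
Let $v_1$ denote the infimum of the valuations of the coefficients in $z$, so $v_1(q)\geq\mu$. For matrices put
\[
\tilde v(X)=\min\{v_1(X_{11}),\,v_1(X_{22}),\,v_1(X_{12})+\mu,\,v_1(X_{21})-\mu\}.
\]
Then $\tilde v(F_\bullet\Omega)\geq\theta-\lambda+\mu>0$. By the contraction principle, the equation
\[
G=1-(F_\infty\Omega G)^+-(F_0\Omega G)^-
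\]
has a solution over the Tate algebra $E\langle z,z^{-1}\rangle$, with $\tilde v(G-1)\geq\theta-\lambda+\mu$. Write $(1+F_\bullet\Omega)G=1+H_\bullet$. Then
\[
H_\infty=\bigl((F_\infty-F_0)\Omega G\bigr)^-,\qquad H_0=-\bigl((F_\infty-F_0)\Omega G\bigr)^+ .
\]
The two identities $G=(1-F_\bullet\Omega)(1+H_\bullet)$ show that the exponents of $G$ are bounded above and below. Also $\det G=\det(1+H_\infty)=\det(1+H_0)$, so $\det G=1$. Thus $G\in\mathrm{SL}_2(E[z,z^{-1}])$.

The entries of $F_\bullet\Omega G-F_\bullet\sE_{12}$ have $v_1\geq\min\{\theta-\lambda+\mu,\,2\theta-2\lambda+\mu\}\geq\sigma$. By \eqref{est},
\[
H_\infty=S_\infty+\err(\sigma-\iota),\qquad\Phi_0(H_0)=-S_0+\err(\sigma-\iota).
\]
After the change of basis $\sL(-q)G$, equation \eqref{matrix} shows that $V_{k',a_p}$ is presented by
\[
P_0\cdot\Phi_0(1+H_0)^{-1}\cdot\Phi_0(\sL(q-\ell_0))\,D_0^{-1}D_N(1+\Theta)\,\sL(\ell_\infty-q)\cdot(1+H_\infty).
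\]
We conclude by \eqref{Xcirc} and $S_0^2=0$.
\end{proof}

\subsection{Regular weights}
Let $k$ be regular. Let $\gamma=\theta+\delta(k)-n$ be the right side of \eqref{formula}, and assume $\gamma\geq0$. Note that $\theta\geq\gamma$.

\begin{lemma}\label{leading}
We have $w(S_0),w(S_\infty)\geq\gamma$, and the constant term $y$ of $F_\infty$ has valuation $\gamma$. If $k$ is strictly regular, then $w(S_0)>\gamma$ and $w(S_\infty-y\sE_{12})>\gamma$.
\end{lemma}

\begin{proof}
Write $L_\infty/W_\infty=\sum_{j\geq1}f_jz^{-j}$, so that $F_\infty=\eta p^n\sum f_jz^{n-j}$. For $j<h$, the $f_j$ are also the coefficients of $F=J/(z^e\xi^{h+N})$. This function satisfies $\xi(zF'+eF)-(h+N)zF=1$. Therefore
\[
f_1=\frac{-1}{pe+h-1},\qquad f_{j+1}=\frac{e-j}{pe+h-1-j}\,f_j\qquad(1\leq j\leq h-2).
\]
As $t>\lambda$, we get $v(f_j)=-v\bigl(j\binom{h-1}j\bigr)$ for $j<h$. Hence $y=\eta p^nf_n$ has valuation $\gamma$.

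We now bound the other terms. The valuation of a product of $i$ consecutive positive integers is at least $v(i!)$. It is at most $v((i-1)!)$ plus the largest valuation of a factor. So \eqref{reg} gives
\begin{equation}\label{product}
v\bigl((n-1)\cdots(n-i)\bigr)\leq v((i-1)!)+\tfrac12\bigl((p-2)i-r\bigr)\qquad(1\leq i<n).
\end{equation}

\emph{Terms with $j=n-i<n$.} The ratio $f_j/f_n$ has the valuation of
\[
\frac{(h-n)\cdots(h-n+i-1)}{(n-1)\cdots(n-i)} .
\]
By \eqref{product}, this is at least $-\frac12((p-2)i-r)=-w(\Phi_0(z^i\sE_{12}))$. So these terms contribute $w\geq\gamma$ to $S_0$.

\emph{Terms with $n<j<h$.} The ratio $f_j/f_n$ has the valuation of
\[
\frac{n(n+1)\cdots(j-1)}{(pn-r-1)\cdots(pn-r-(j-n))} .
\]
The multiples of $p$ in the denominator are $p(n-1),\dots,p(n-i)$, where $i=\lfloor(j-n+r)/p\rfloor<n$. If $i=0$, the ratio is integral. If $i\geq1$, then $j-n\geq pi-r>p(i-1)$, so the numerator has valuation at least $i-1+v((i-1)!)$. By \eqref{product},
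\[
-v(f_j/f_n)\leq1+\tfrac12((p-2)i-r)\leq\tfrac12(j-n)=w(z^{n-j}).
\]
So these terms contribute $w\geq\gamma$ to $S_\infty$.

\emph{The remaining terms.} Those with $j\geq h$ have $w\geq\theta-\lambda+(h-n)/2>\theta$, by \eqref{sizes}. The series $F_0$ involves only the powers $z^{n+d}$ with $d\geq1$, with coefficients of valuation at least $\theta-(d-1)/2$. So $w(\Phi_0(F_0\sE_{12}))>\theta$ by \eqref{est}.

If $k$ is strictly regular, then \eqref{product} is strict, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{centre}, $P_0(1+X^\circ)$ presents $V_{k,a_p^*}$, and $P_0(1+X_0(a_p,0))$ presents $V_{k,a_p}$. Both have reduction $\ind(\omega_2^h)$, by \eqref{residual}.

Suppose $\gamma>0$. Proposition \ref{perturb} and Lemma \ref{leading} give $w(X')>0$, so $V_{k',a_p}$ has the same reduction. They also show that $X'-X^\circ-S_0-S_\infty$ has $w>\gamma$. Up to a term with $w>\gamma$, we may replace $\Phi_0$ by $\Phi$ in the definition of $S_0$. The result has positive degrees, so it is killed by $\red_*$. By Lemmas \ref{linear} and \ref{normal},
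\[
\NF(X')-\NF(X^\circ)=\red_*(S_\infty)+(\text{a reduced matrix with }w>\gamma).
\]
All coefficients of this matrix have valuation at least $\gamma$. In $S_\infty$, the coefficient of $\sE_{12}$ is $y$. The other monomials in $S_\infty$ have negative exponent, so their coefficients have valuation $>\gamma$.

If $r\neq0$, then $\sE_{12}$ is primitive of negative degree, so its coefficient in $\red_*(S_\infty)$ has valuation exactly $\gamma$. If $r=0$, then $\red_*$ preserves the constant term of $\epsilon X_{12}+X_{21}$, which is $\epsilon y$ for $X=S_\infty$. In both cases Lemmas \ref{charp} and \ref{restrict} give \eqref{formula}.

Now let $\gamma=0$, with $k$ strictly regular. Then $V_{k',a_p}$ is presented by $Q_*\sU(y)(1+X)$, with $y$ a unit and $w(X)>0$. By Lemma \ref{normal}(b), it has a $G_\infty$-stable lattice with reduction $\mathbf T(Q_*\sU(y))/\varpi$.

If $r\neq0$, the equation $x=-\bar y+\epsilon u^r/\varphi(x)$ has a solution in $\F[[u]]^\times$, found by iteration. The vector $(x,1)$ then spans a $\varphi$-submodule, so the reduction is reducible, unlike $\bar\rho$. If $r=0$, we twist by the character attached to $u^{-n}$. The two reductions become unramified, with Frobenius traces $\epsilon\bar y\neq0$ and $0$. In both cases the semisimplified reductions differ. As $p$ is odd, their traces differ, and the depth is $0$.
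\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
The right side of \eqref{formula} is $t-\nu$. Part (a) follows by taking $t>\nu$ and $t=\nu$.

In (b), the condition on $m$ is sufficient by \eqref{formula}. If it fails, put $t=\lceil s+\nu\rceil-1$. Then $t\geq m-1$ and $0<t-\nu<s$. Take $k',k''$ in the given progression with $v(k'-k)=t$ and $v(k''-k)=t+1$. By \eqref{formula} and the ultrametric inequality, $c(V_{k',a_p},V_{k'',a_p})=t-\nu<s$.
\end{proof}

\subsection{Irregular weights}
Let $p$ and $k$ be as in Theorem \ref{irreg}. The constant term of $F_\infty$ need no longer dominate, so we pass to the limit in $t$. Put
\[
L=\sum_{d=1}^{h-1}\binom{h-1}d\frac{(-z)^d}d,\qquad\Psi=z^nL\xi^{-h}-(z^nL\xi^{-h})^+,
\]
where the positive part is taken in the expansion at $z=\infty$. Define
\[
S=(1-\Phi_0)(\Psi\sE_{12}),\qquad R=\red(S^\Gamma).
\]
The matrix $R$ has coefficients in $\Q_p$ and depends only on $k$. We define $\delta(k)-n$ to be the least valuation of a coefficient of $R$.

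\begin{lemma}\label{bound}
We have $-\lambda-1\leq\delta(k)-n\leq2\lambda+5$.
\end{lemma}

\begin{proof}
We first show that $w(R)\leq1$. By Lemma \ref{linear},
\[
R_1:=\Gamma R\Gamma^{-1}=(1-\Phi_0)Z\qquad\text{for some }Z\in\Psi\sE_{12}+M_2(\cR').
\]
Let $\partial=z\,d/dz$, $B=\diag(\xi^h,u^n)$ and $\nabla X=B^{-1}\partial(BXB^{-1})B$. Then $w(\nabla X)\geq w(X)$, and $\xi\nabla$ preserves $M_2(\cR')$. Since $P_0=\varphi(B)^{-1}\mat01{-p^h}0B$, we have $\nabla\Phi_0=p\Phi_0\nabla$.

Put $\Lambda=z^n\xi^{-h}\sE_{12}$ and $Y=\xi(\nabla Z+\Lambda)$. As $\partial L=\xi^{h-1}-1$, the matrix $Y$ has entries in $\cR'$. It satisfies
\begin{equation}\label{Yeq}
Y-\frac{p\xi}{\varphi(\xi)}\Phi_0(Y)=\xi\bigl(\nabla R_1+\Lambda-p\Phi_0(\Lambda)\bigr).
\end{equation}
Moreover, $z^{-n}\xi^hZ_{12}\in\cR'$, so the series
\[
z^{-n}\xi^{h-1}Y_{12}=1+\partial(z^{-n}\xi^hZ_{12})
\]
has constant term $1$. Hence $Y_{12}$ has a term $xz^i$ with $v(x)\leq0$. If $i\geq0$, then $w(Y)\leq0$. If $i\leq0$, then $w(\Phi Y)\leq0$. In both cases,
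\[
w_0:=\min\{w(Y),w(u\Phi Y)\}\leq1/2 .
\]

The left side of \eqref{Yeq} is $Y+u\Phi Y+\err(w_0+\frac12)$. We claim that its valuation is $w_0$. Otherwise $Y$ has monomial terms $M$ and $M'$, of degrees $d$ and $pd+1$, with $w(u\Phi M)=w(M')=w_0$. From $w(M)\geq w_0$ we get $(p-1)d+1\leq0$. From $w(u\Phi M')\geq w_0$ we get $(p-1)d+1\geq0$. So $d=-1/(p-1)$. This is impossible, since $(p+1)d\in\Z$ and $p\geq5$.

As $w(\xi)=-1/2$, we conclude that $w(\nabla R_1+\Lambda-p\Phi_0(\Lambda))\leq1$. Since $n\geq2$ and $p\geq5$,
\[
w(\Lambda)=\tfrac{h-n}2-\tau>1,\qquad w(p\Phi_0(\Lambda))=1+n(\tfrac p2-1)-p\tau>1 .
\]
Hence $w(R)=w(R_1)\leq1$.

Now let $w'$ be the valuation that gives each monomial $3/4$ of its degree. The expansions of $\Psi$ at $0$ and $\infty$ have exponents $>0$ and $\leq0$ respectively, and their coefficients in $z$ have valuation at least $-\lambda$. So $w'(S^\Gamma)\geq-\lambda-1$, as in \eqref{est}. The construction of Lemma \ref{linear} also converges for $w'$, with a gain of $1/4$ at each step. Hence $w'(R)\geq-\lambda-1$, which proves the lower bound.

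Finally, choose a term of $R$ with $w\leq1$. Let $-d$ be its degree and $x$ its coefficient. Then $v(x)-d/2\leq1$ and $v(x)-3d/4\geq-\lambda-1$. So $d\leq4\lambda+8$ and $v(x)\leq2\lambda+5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreg}]
Here $\mu>4\lambda+6$ and $\lambda\geq1$. Let $t\to\infty$, so that $\theta\to\infty$. The polynomials $L_0$ and $L_\infty$ tend to $L$. By \eqref{power}, $W_\infty\to\xi^h$ and $\varphi(W_0)\to\varphi(\xi)^h$ in $\cR$. Thus $(S_0+S_\infty)/(\eta p^n)\to S$.

By \eqref{est}, $w(S_0),w(S_\infty)\geq\theta-\lambda-1$. Also $w(X^\circ)\geq\mu-1$. So for large $t$, Proposition \ref{perturb} and Lemma \ref{normal} give
\[
\NF(X')-\NF(X^\circ)=\eta p^nR+\err(\theta+\mu-2\lambda-1).
\]
The error term is reduced, so its coefficients have valuation $>\theta+2\lambda+5$. By Lemma \ref{bound}, the least valuation of a coefficient on the left is $\theta+\delta(k)-n$. This is the right side of \eqref{formula}. As $r\neq0$, Lemmas \ref{charp} and \ref{restrict} finish the proof.
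\end{proof}

\end{document}
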